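\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{mathpazo,microtype,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\bs}{\beta_{\mathrm{stat}}}
\newcommand{\KL}{\mathcal K}
\DeclareMathOperator{\poly}{poly}

\title{The Static Transition Is the Computational Threshold\\ for Counting in $p$-Spin Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
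\maketitle

\begin{abstract}
The partition function of the Ising $p$-spin glass can be approximated in polynomial time at every temperature above the static glass transition. We prove a matching lower bound by an average-case reduction. For every $p\ge3$, an algorithm that works across the transition, even on an inverse-polynomial fraction of instances, would solve tensor PCA in polynomial time down to its information-theoretic threshold. For even $p$, an algorithm for the critical temperature alone would do so. Under the tensor PCA conjecture, the static transition is therefore the exact point where efficient approximate counting stops. The reduction applies to every mixed model with a discontinuous transition.

If tensor PCA needs exponential time at constant signal strength, we also obtain hardness at individual temperatures in the glass phase, and a range of temperatures where counting is easy but sampling is hard. The main probabilistic step shows that, at the transition, almost every instance has a cluster of inverse-polynomial Gibbs mass.
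\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

Mean-field spin glasses are a standard test case for the average-case complexity of approximate counting. Fix coefficients $\gamma_2,\dots,\gamma_{p_{\max}}$ and put $\xi(q)=\sum_p\gamma_p^2q^p$, normalized so that $\xi(1)=1$. For $u\in\RR^n$, collect the tensors $\gamma_pn^{-(p-1)/2}u^{\otimes p}$ into a single vector $\phi(u)\in\RR^d$. The \emph{mixed $p$-spin Hamiltonian} is
\[
 H_G(\sigma)=G\cdot\phi(\sigma),\qquad \sigma\in\{\pm1\}^n,
\]
where the disorder $G$ is a standard Gaussian vector in $\RR^d$. In terms of the overlap $R(u,v)=u\cdot v/n$,
\begin{equation}\label{eq:cov}
 \phi(u)\cdot\phi(v)=n\,\xi(R(u,v)).
\end{equation}
The case $\xi(q)=q^p$ is the \emph{pure} $p$-spin model, and $p=2$ is the Sherrington--Kirkpatrick (SK) model. The partition function and Gibbs measure at inverse temperature $\beta$ are
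\[
 Z_G(\beta)=2^{-n}\sum_\sigma e^{\beta H_G(\sigma)},\qquad
 \mu_{G,\beta}(\sigma)=\frac{2^{-n}e^{\beta H_G(\sigma)}}{Z_G(\beta)}.
\]
An algorithm \emph{$(C,\pi)$-approximates $Z$ at $\beta$} if its output satisfies
\[
 \PP\left[\,\left|\frac{\widehat Z_G(\beta)}{Z_G(\beta)}-1\right|\le n^{-C}\right]\ge\pi,
\]
where the probability is over $G$ and the coins of the algorithm. We ask for which $\beta$ this can be done in polynomial time for every $C$.

The limit $F(\beta)=\lim_n n^{-1}\EE\log Z_G(\beta)$ exists~\cite{Pan14}. The function $\beta^2/2-F(\beta)$ is continuous, nonnegative and nondecreasing, and the \emph{static threshold} is
\[
 \bs=\sup\{\beta\ge0:F(\beta)=\beta^2/2\}\in(0,\infty).
\]
Bencs, Huang, Lee, Liu, and Regts~\cite{BHL25} gave a quasipolynomial-time algorithm in the second-moment regime, a subinterval of $[0,\bs)$. Harbuzova, Lepsveridze, Majid, and Moitra~\cite{HLMM26} reduced the running time to a polynomial for all mixtures, and Wu~\cite{Wu26} treated weak external fields. For pure models, Schmidhuber and Zlokapa~\cite[Theorem~1]{SZ26} reached the static threshold: for all fixed $\beta<\bs$ and $C,a>0$, they $(C,1-n^{-a})$-approximate $Z$ at $\beta$ in polynomial time.

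It is believed that counting becomes intractable at $\bs$~\cite{BHL25}. This would be an average-case counterpart of the theorems of Weitz~\cite{Wei06} and Sly~\cite{Sly10} for the hard-core model. The known lower bounds do not locate such a threshold. Exact evaluation of the SK partition function is hard on average~\cite{GK21}, but this holds at high temperature too. The sharp results for dense Ising models in~\cite{Kun24,GSV26} concern algorithms that must handle every interaction matrix in a spectral class. Disorder chaos and shattering obstruct stable samplers~\cite{AMS22,AMS25}, but shattering sets in before $\bs$, at temperatures where counting is still easy.

\subsection{Our Results}\label{sec:results}

We derive hardness of counting from hardness of tensor PCA. In the \emph{spiked model} of strength $\lambda$, whose law we denote by $\PP_\lambda$, one observes
\begin{equation}\label{eq:spiked}
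 Y=\lambda\phi(x)+W,
\end{equation}
where $x$ is uniform on $\{\pm1\}^n$ and $W$ is an independent standard Gaussian vector. An algorithm \emph{solves the spiked problem at strength $\lambda$} if it distinguishes $\PP_\lambda$ from $\PP_0$ with error $o(1)$ and, under $\PP_\lambda$, outputs with probability $1-o(1)$ a vector $u\in[-1,1]^n$ with $|R(u,x)|$ at least a positive constant.

For $\xi(q)=q^p$ this is order-$p$ tensor PCA~\cite{MR14}. Its information-theoretic threshold is the constant $\lambda=\bs$~\cite{Che19}, whereas known polynomial-time algorithms need $\lambda$ of order $n^{(p-2)/4}$.

\begin{conjecture}[Tensor PCA]\label{conj:tpca}
For $\xi(q)=q^p$ with $p\ge3$, $\varepsilon>0$, and $\lambda\le n^{(p-2)/4-\varepsilon}$, no polynomial-time algorithm distinguishes $\PP_\lambda$ from $\PP_0$ with error $o(1)$.
\end{conjecture}

This standard conjecture is supported by sum-of-squares and low-degree lower bounds~\cite{HKP17,KWB22}, and by reductions from a partite form of hypergraph planted clique~\cite{BB20} and from planted XOR~\cite{BH26}.

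Call a mixture \emph{discontinuous} if $\bs^2\,\xi''(0)<1$. Every mixture with $\gamma_2=0$ is discontinuous. Our main result is the following unconditional reduction.\footnote{Algorithms are randomized. Our reductions use the assumed algorithm as a black box, so the hardness assumptions are to be read in the model of computation in which it runs. As is usual for Gaussian problems, we describe the reductions with exact real arithmetic and exact samples, and treat fixed parameters such as $\bs$ as given.}

\begin{theorem}\label{thm:main}
Let $\xi$ be a discontinuous mixture and let $J$ be any open interval containing $\bs$. If $\xi$ is even, one may instead take $J=\{\bs\}$. For all $\lambda>\bs$ and $a>0$ there is a constant $C$ with the following property.

If a polynomial-time algorithm $(C,n^{-a})$-approximates $Z$ at every $\beta\in J$, then a polynomial-time algorithm solves the spiked problem at strength $\lambda$.
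\end{theorem}

\begin{corollary}\label{cor:threshold}
Assume Conjecture~\ref{conj:tpca}, let $\gamma_2=0$, and let $J$ be as above. For every $a>0$ there is a $C$ such that no polynomial-time algorithm $(C,n^{-a})$-approximates $Z$ at every $\beta\in J$.
\end{corollary}

For the pure $p$-spin model, the corollary needs only that order-$p$ tensor PCA is hard at one constant strength above $\bs$. Under this assumption the range $\beta<\bs$ of~\cite{SZ26} is optimal for every $p\ge3$. No algorithm covers a neighborhood of $\bs$, and for even $p$ none covers $\bs$ itself. (Remark~\ref{rem:distinct} deals with their indexing convention.) To our knowledge, this is the first reduction showing that approximate counting is hard on typical instances of a mean-field spin glass.

The best known algorithms for tensor PCA at constant strength take exponential time~\cite{WEM19}, and the low-degree lower bound holds up to degree linear in $n$~\cite{KWB22}. Our second result turns exponential hardness into hardness at individual temperatures.

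\begin{theorem}\label{thm:exp}
Let $\xi(q)=q^p$ with $p\ge3$, and let $c>0$. There is $\eta>0$ such that each of the following assumptions yields an algorithm solving the spiked problem at strength $2$ in time $O(e^{cn})$.
\begin{enumerate}[label=(\alph*)]
\item For some $\beta\in(\bs,\bs+\eta)$ and every $C$, a polynomial-time algorithm $(C,1-o(1))$-approximates $Z$ at $\beta$.
\item For some $\beta\in(\bs-\eta,\bs]$, a polynomial-time algorithm outputs a configuration whose law $\widehat\mu_G$ satisfies $\EE_G\,d_{\mathrm{TV}}(\widehat\mu_G,\mu_{G,\beta})\le1/2$.
\end{enumerate}
Moreover, there is $p_0=p_0(c)$ such that for $p\ge p_0$, any $\beta>\bs$ is allowed in (a).
\end{theorem}

Suppose that order-$p$ tensor PCA at strength $2$ cannot be solved in time $O(e^{c_pn})$, for some $c_p>0$. Then counting is hard at each $\beta$ slightly above $\bs$. At each $\beta$ slightly below $\bs$, counting is easy by~\cite{SZ26}, while no polynomial-time algorithm can sample. If $c_p$ can be taken independent of $p$, then for all large $p$ counting is easy at every $\beta<\bs$ and hard at every $\beta>\bs$.

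Two cases remain open. Our method does not cover continuous transitions, and in particular the SK model, whose spiked problem is easy above its threshold. It also does not cover an isolated $\beta$ far above $\bs$ when $p$ is small.

\subsection{Attribution}

The change of measure between planted and unplanted models is the planting trick of~\cite{AC08}. Running a solver for unplanted instances on planted ones appears in the work of Impagliazzo and Naor~\cite{IN96} and of Juels and Peinado~\cite{JP00}. The identification of $\bs$ with the statistical threshold of tensor PCA is due to Chen~\cite{Che19}. The use of Ehrhard's inequality to bound lower tails of convex functions comes from Paouris and Valettas~\cite{PV18}. Section~\ref{sec:even} uses the interpolation of Guerra and Toninelli~\cite{GT02}, its planted version~\cite{KM09}, and the device of fixing the overlap with the spike, as in~\cite{EK18}. Section~\ref{sec:moments} adapts to the reals an idea of Sudan, Trevisan, and Vadhan~\cite{STV01}: the value at one random point selects the correct member of a list of candidate fits.

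\section{Technical overview}\label{sec:overview}

Give each configuration the weight
\[
 L_{G,\beta}(\sigma)=2^{-n}\exp\{\beta H_G(\sigma)-n\beta^2/2\}.
\]
We regard $L_{G,\beta}$ as a measure on $\{\pm1\}^n$ and drop subscripts when they are clear. Its total mass is $\Lambda=Z_G(\beta)/\EE Z_G(\beta)$, and $\mu_{G,\beta}=L/\Lambda$. The formula for a Gaussian shift gives, for every $f\ge0$,
\begin{equation}\label{eq:planting}
 \EE_\beta f(Y,x)=\EE_G\sum_xL_{G,\beta}(x)f(G,x),
\end{equation}
where $\EE_\beta$ is expectation in the spiked model of strength $\beta$. Thus $\Lambda$ is the likelihood ratio of $\PP_\beta$ to $\PP_0$, and $\mu_{Y,\beta}$ is the posterior law of the spike.

It is tempting to estimate $\Lambda$ on the given instance and compare it with a threshold. This fails. For $\beta>\bs$ the two laws are asymptotically singular, so an algorithm for typical disorder may return anything on a spiked input. We need a task for which success on a rare event cannot be canceled by errors elsewhere, and finding the spike is such a task. If an algorithm outputs $u=u(G)$, then by \eqref{eq:planting},
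\[
 \PP_\beta\bigl[|R(u,x)|\ge r\bigr]=\EE_G\,L_{G,\beta}\bigl(\{x:|R(u,x)|\ge r\}\bigr).
\]
So it suffices to locate a cluster of inverse-polynomial $L$-mass in a typical \emph{unspiked} instance. A strength $\lambda>\beta$ then leaves room to add fresh noise, repeat the attempt, and check the candidates.

Such clusters can only be expected near $\bs$. Below it, the mass is spread over exponentially many clusters, and above it the total mass $\Lambda$ is exponentially small. To show that they exist near $\bs$, we study the weight of correlated pairs,
\begin{equation}\label{eq:S}
 S=\sum_{\sigma,\tau:\,|R(\sigma,\tau)|>q}L(\sigma)L(\tau).
\end{equation}
As $\beta$ crosses $\bs$, the mass $\Lambda$ falls from order one to zero. Gaussian integration by parts expresses the rate of this fall as a sum over pairs, and pairs with small overlap contribute too little to account for it. Hence $S\ge n^{-2}$ with probability at least $n^{-2}$ at some temperatures.

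An event this rare might lie inside the failure set of the counting algorithm. However, $\log S$ is convex in $G$ and has an exponential upper tail. Ehrhard's inequality then forces $S\ge n^{-O(1)}$ outside an event of arbitrarily small polynomial probability.

It remains to find a cluster whose mass may be $n^{-B}$ for a large $B$. Derivatives of $\log Z$ in the disorder are Gibbs cumulants, and we show how to compute them from an algorithm that is usually wrong. This gives all Gibbs moments of constant order. We then reweight the Gibbs measure by a high power of the Hamiltonian of a second spiked instance. That Hamiltonian is of order $n$ near the spike and of order $\sqrt n$ at typical configurations, so a constant power overcomes the factor $n^{-B}$. One row of the reweighted correlation matrix is then correlated with the spike.

\paragraph{Organization of the paper.}
Section~\ref{sec:main} deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:threshold} from four propositions. Section~\ref{sec:clusters} proves the existence of clusters, Section~\ref{sec:moments} computes Gibbs moments, and Section~\ref{sec:recover} recovers the spike. Appendix~\ref{app:exp} proves Theorem~\ref{thm:exp}.

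\section{Proof of the main theorem}\label{sec:main}

Fix an order $p$ with $\gamma_p\ne0$. All estimates are for sufficiently large $n$. For $I\in[n]^p$ write $\sigma_I=\sigma_{i_1}\cdots\sigma_{i_p}$. The \emph{moments of level $s$} of a probability measure $\mu$ on $\{\pm1\}^n$ are the numbers $\EE_\mu[\sigma_{I_1}\cdots\sigma_{I_j}]$ with $j\le s$.

We will often \emph{split} an instance $Y$ of strength $\lambda$. If $\lambda_1^2+\lambda_2^2=\lambda^2$ and $W'$ is fresh noise, then $(\lambda_1Y+\lambda_2W')/\lambda$ and $(\lambda_2Y-\lambda_1W')/\lambda$ have strengths $\lambda_1$ and $\lambda_2$, the same spike, and independent noise. Pure noise is split into two independent copies of pure noise.

\begin{definition}\label{def:visible}
Let $q\in(0,1)$ and let $k\ge1$ be an integer. A configuration $x$ is \emph{$(q,k)$-visible} for $\mu$ if, with $R=R(\sigma,x)$ and $\sigma\sim\mu$,
\begin{equation}\label{eq:visible}
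 \bigl\|R^p\,\ind\{|R|\le q\}\bigr\|_{L^{2k}(\mu)}+n^{-1/4}
 \le\frac{q^p}{4}\,\mu(|R|>q)^{1/(2k)}.
\end{equation}
The set of such $x$ is denoted $V_{q,k}(\mu)$.
\end{definition}

For a discontinuous mixture, fix $\bar\beta>\bs$ with $\bar\beta^2\xi''(0)<1$. Shrinking $J$ if necessary, assume $J\subseteq(\bs/2,\bar\beta)$. To \emph{draw $\beta$ from $J$} means to take $\beta^2$ uniform on $\{b^2:b\in J\}$, or to take $\beta=\bs$ if $J=\{\bs\}$.

\begin{proposition}[Clusters]\label{prop:clusters}
Let $\xi$ and $J$ be as in Theorem~\ref{thm:main}, with $J\subseteq(\bs/2,\bar\beta)$. There is $q\in(0,1)$ such that for every $D>0$ there are $C_1,k_0$ with the following property. For each fixed $k\ge k_0$, a temperature $\beta$ drawn from $J$ satisfies, with probability at least $n^{-2}$,
\[
 \PP_G\bigl[L_{G,\beta}(V_{q,k}(\mu_{G,\beta}))\ge n^{-C_1}\bigr]\ge1-3n^{-D}.
\]
\end{proposition}

\begin{proposition}[Moments]\label{prop:moments}
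Fix $s$, $D$, and a compact range of positive $\beta$. There is $C$ such that any polynomial-time algorithm that $(C,\pi)$-approximates $Z$ at $\beta$ yields a polynomial-time algorithm that, with probability at least $\pi-n^{-D}$ over $G$ and its coins, computes all moments of level $s$ of $\mu_{G,\beta}$ to within $n^{-D}$.
\end{proposition}

\begin{proposition}[Rounding]\label{prop:round}
Fix $q\in(0,1)$, $\lambda'>0$, and $k$ with $9^{-k}\le1-q$. There are a constant $D'$ and a polynomial-time algorithm with the following guarantee for all $\mu$ and $x\in V_{q,k}(\mu)$. Given the moments of level $2k+2$ of $\mu$ to within $n^{-D'}$, and an instance with spike $x$, independent noise, and known strength at least $\lambda'$, it outputs $u\in[-1,1]^n$ with
\[
 \PP\bigl[|R(u,x)|\ge q^4\bigr]\ge\frac1{2n}.
\]
\end{proposition}

\begin{proposition}[Amplification]\label{prop:amplify}
For $0<\lambda_0<\lambda$ there are $b,K>0$, depending only on $\lambda_0$ and $\lambda$, such that the following holds for every fixed $r\in(0,1)$. Suppose a polynomial-time algorithm outputs $u\in[-1,1]^n$ with
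\[
 \PP_{\lambda_0}\bigl[|R(u,x)|\ge r\bigr]\ge\alpha\ge\exp(-b\gamma_p^2r^{2p}n).
\]
Then the spiked problem at strength $\lambda$ can be solved in time $\poly(n)\,\alpha^{-K}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\bar\beta$ as above and $\lambda_0$ with $\bar\beta<\lambda_0<\lambda$. Apply Proposition~\ref{prop:clusters} with $D=a+1$, and fix $k\ge k_0$ with $9^{-k}\le1-q$. Take $D'\ge a+1$ from Proposition~\ref{prop:round} with $\lambda'=(\lambda_0^2-\bar\beta^2)^{1/2}$. Take $C$ from Proposition~\ref{prop:moments} with level $2k+2$ and exponent $D'$.

Given an instance of strength $\lambda_0$, draw $\beta$ from $J$. Split the instance into $Y$ of strength $\beta$ and $Y'$ of strength at least $\lambda'$. Estimate the moments of $\mu_{Y,\beta}$, and round them using $Y'$.

Let $A(G)$ be the probability that the moment estimates are accurate on input $G$. Then $\EE_GA(G)\ge n^{-a}-n^{-a-1}$. If $\beta$ satisfies the conclusion of Proposition~\ref{prop:clusters}, then \eqref{eq:planting} gives
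\[
 \PP\bigl[|R(u,x)|\ge q^4\mid\beta\bigr]
 \ge\frac1{2n}\EE_G\bigl[A(G)\,L_{G,\beta}(V_{q,k}(\mu_{G,\beta}))\bigr]
 \ge\frac{n^{-C_1}}{2n}\bigl(n^{-a}-4n^{-a-1}\bigr).
\]
The overall success probability is therefore at least $n^{-C_1-a-4}$, and Proposition~\ref{prop:amplify} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
For a pure model this is immediate. In general, fix $\lambda>\bs$ and an odd $P\ge p_{\max}$. We produce \eqref{eq:spiked} from order-$P$ tensor PCA of strength $Mn^{(P-3)/4}$, where $M$ is a large constant. Conjecture~\ref{conj:tpca} covers this strength.

Split the input into one copy for each order $j\in\{3,\dots,p_{\max}\}$. Taking the trace over the last two indices and dividing by $\sqrt n$ lowers the order by two, keeps the noise standard Gaussian, and multiplies the strength by $n^{-1/2}$. For odd $j$, this reaches order $j$ with a loss of $n^{(P-j)/4}$. For even $j\ge4$, go to order $j+1$ and set the last index to $1$. The loss is then $n^{(P-j+1)/4}$, and the signal acquires the sign $x_1$. Both losses are at most $n^{(P-3)/4}$, so by splitting again we can set each strength to exactly $\lambda|\gamma_j|$.

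After correcting the signs, one of the two guesses for $x_1$ gives \eqref{eq:spiked}. If the input is pure noise, both guesses give pure noise. Running the test of Theorem~\ref{thm:main} on both would contradict the conjecture.
\end{proof}

\begin{remark}\label{rem:distinct}
In~\cite{SZ26} the Hamiltonian is a sum over $i_1<\dots<i_p$. After rescaling $\beta$, this means that $\phi(u)$ has coordinates $(p!/n^{p-1})^{1/2}u_{i_1}\cdots u_{i_p}$. Our results hold in that convention too. The function $F$ is unchanged, and the spiked model is obtained from \eqref{eq:spiked} by summing over orderings and normalizing. Each $\sigma_i\sigma_j$ is still a product of two monomials of the Hamiltonian. Identity \eqref{eq:cov} holds on $[-1,1]^n$ with an additive error $O(1)$, and in the definition of $L$ one replaces $n$ by $\|\phi(\sigma)\|^2$. The error changes the constants in Lemmas~\ref{lem:small} and~\ref{lem:window}, adds $O(1)$ to \eqref{eq:immse}, adds $O(1)$ per block to the interpolations of Section~\ref{sec:even}, and shifts \eqref{eq:h} by $O(1/n)$. It is negligible elsewhere.
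\end{remark}

\section{Clusters at the transition}\label{sec:clusters}

This section proves Proposition~\ref{prop:clusters}. We write $t=\beta^2$ and $t_c=\bs^2$. Since $\xi(r)/r^2\to\xi''(0)/2$ as $r\to0$, we can fix $q\in(0,1)$ and $a_0<1/2$ such that
\begin{equation}\label{eq:q}
 \bar\beta^2\xi(r)\le a_0r^2\qquad(0\le r\le q).
\end{equation}
We define $S$ by \eqref{eq:S} with this $q$.

We use Gaussian concentration repeatedly. For a nonempty set $B$, the function $G\mapsto\log L_{G,\beta}(B)$ is $\beta\sqrt n$-Lipschitz. In particular,
\begin{equation}\label{eq:lln}
 n^{-1}\log\Lambda\to F(\beta)-\beta^2/2\quad\text{in probability over }G.
\end{equation}

\subsection{Small overlaps and the spiked free energy}

\begin{lemma}\label{lem:small}
For every integer $j\ge0$, uniformly in $n$ and $0\le\beta\le\bar\beta$,
\[
 \EE_G\sum_{\sigma,\tau:\,|R(\sigma,\tau)|\le q}L(\sigma)L(\tau)\,\bigl(nR(\sigma,\tau)^2\bigr)^j=O(1).
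\]
\end{lemma}

\begin{proof}
By \eqref{eq:cov}, $\EE_G[L(\sigma)L(\tau)]=4^{-n}e^{n\beta^2\xi(R(\sigma,\tau))}$. Take $a_0<a_1<1/2$. By \eqref{eq:q}, the sum is at most a constant times $\EE e^{a_1nR^2}$, where $R$ is an average of $n$ independent signs. For a standard Gaussian $g$,
\[
 \EE e^{a_1nR^2}=\EE\cosh\bigl(g\sqrt{2a_1/n}\bigr)^n\le\EE e^{a_1g^2}=(1-2a_1)^{-1/2}.\qedhere
\]
\end{proof}

By \eqref{eq:planting}, the case $j=0$ says that
\begin{equation}\label{eq:tight}
 \EE_\beta\,L_{Y,\beta}\bigl(\{\sigma:|R(\sigma,x)|\le q\}\bigr)=O(1).
\end{equation}
Also, $\PP_\beta[\Lambda\le y]=\EE_G[\Lambda\ind\{\Lambda\le y\}]$. Hence
\begin{equation}\label{eq:singular}
 \Lambda\to0\text{ in probability over }G\quad\Longrightarrow\quad\Lambda\to\infty\text{ in }\PP_\beta\text{-probability}.
\end{equation}

For $M\ge1$, put $\psi_M(y)=My/(M+y)$. Gaussian integration by parts gives
\begin{equation}\label{eq:ibp}
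 \frac d{dt}\EE_G\psi_M(\Lambda)
 =\frac n2\,\EE_G\Bigl[\psi_M''(\Lambda)\sum_{\sigma,\tau}L(\sigma)L(\tau)\xi(R(\sigma,\tau))\Bigr].
\end{equation}
This is nonpositive, because $\psi_M$ is concave and the sum equals $n^{-1}\|\sum_\sigma L(\sigma)\phi(\sigma)\|^2$.

Let $\KL_n(t)=\EE_\beta\log\Lambda\ge0$ be the relative entropy of the spiked model with respect to pure noise. The I-MMSE identity~\cite{GSV05} reads
\begin{equation}\label{eq:immse}
 \KL_n'(t)=\frac n2\,\EE_\beta\langle\xi(R(\sigma,x))\rangle,
\end{equation}
where $\langle\cdot\rangle$ averages over $\sigma$ drawn from the posterior. Given $Y$, the configurations $\sigma$ and $x$ are independent with the same law. So $\EE_\beta\langle R(\sigma,x)^j\rangle=n^{-j}\EE_\beta\|\langle\sigma^{\otimes j}\rangle\|^2\ge0$ for every $j$.

\begin{lemma}\label{lem:KL}
There is $c_0>0$ such that the following hold.
\begin{enumerate}[label=(\roman*)]
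\item $\KL_n(t_c)=o(n)$.
\item Let $0<t_1<t_2\le\bar\beta^2$. If $\Lambda\to0$ in probability over $G$ at $t=t_1$ along a subsequence, then $\liminf\KL_n(t_2)/n\ge c_0(t_2-t_1)$ along that subsequence.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose $\KL_n(t_c)\ge2cn$ along a subsequence, with $c>0$. By concentration, $\PP_{\bs}[\Lambda\le e^{cn}]\le e^{-2c'n}$ for some $c'>0$. By \eqref{eq:planting} and Markov's inequality,
\[
 \PP_G[\Lambda\ge e^{-c'n}]\le e^{c'n}\,\PP_{\bs}[\Lambda\le e^{cn}]+\PP_G[\Lambda>e^{cn}]\to0.
\]
This contradicts \eqref{eq:lln}, since $F(\bs)=\bs^2/2$.

(ii) Fix $t\in[t_1,t_2]$. Since \eqref{eq:ibp} is nonpositive, $\Lambda\to0$ at $t$ as well. By \eqref{eq:singular} and \eqref{eq:tight}, the posterior mass of $\{|R(\sigma,x)|\le q\}$ tends to zero. If $\gamma_j\ne0$ for some even $j$, then $\liminf\EE_\beta\langle\xi(R)\rangle\ge\gamma_j^2q^j$.

Otherwise $\xi$ is odd, and
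$\EE_\beta L(\{\sigma:R(\sigma,x)<0\})=\EE[e^{nt\xi(R)}\ind\{R<0\}]\le1$, where the last $R$ is an average of independent signs. The posterior mass of negative overlaps then tends to zero too, and $\liminf\EE_\beta\langle\xi(R)\rangle\ge\xi(q)$. In both cases, integrate \eqref{eq:immse} and apply Fatou's lemma.
\end{proof}

\subsection{Correlated pairs near the threshold}

\begin{lemma}\label{lem:window}
Let $J\subseteq(\bs/2,\bar\beta)$ be an open interval containing $\bs$. With probability at least $n^{-2}$, a temperature drawn from $J$ satisfies $\PP_G[S\ge n^{-2}]\ge n^{-2}$.
\end{lemma}

\begin{proof}
Write $J=(\sqrt{t_1},\sqrt{t_2})$. At $t_1$, the mass $\Lambda$ cannot tend to zero in probability along a subsequence, as the two parts of Lemma~\ref{lem:KL} would then contradict each other at $t_c$. Since $\psi_M\ge\psi_1$, there is $c_1>0$ such that $\EE\psi_M(\Lambda)\ge c_1$ at $t_1$, for all $M\ge1$ and all $n$. At $t_2$, \eqref{eq:lln} gives $\EE\psi_M(\Lambda)\to0$ for each fixed $M$.

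We have $|\psi_M''(y)|=2M^2/(M+y)^3\le\min\{2/M,\,2M/y^2\}$. Also $|\xi(r)|\le r^2\le1$ on $[-1,1]$, and $S\le\Lambda^2$. Separate small and large overlaps in \eqref{eq:ibp}. Lemma~\ref{lem:small} with $j=1$ gives
\[
 -\frac d{dt}\EE\psi_M(\Lambda)\le\frac{O(1)}M+n\,\EE\min\{S,M\}.
\]
Fix $M$ so large that the first term integrates to at most $c_1/2$ over $[t_1,t_2]$. Let $T$ be the set of $t\in[t_1,t_2]$ at which $\PP_G[S\ge n^{-2}]\ge n^{-2}$. Outside $T$ we have $\EE\min\{S,M\}\le(M+1)n^{-2}$. Hence
\[
 c_1/2-o(1)\le nM|T|+(M+1)t_2/n.
\]
The Lebesgue measure $|T|$ is therefore $\Omega(1/n)$.
\end{proof}

\subsection{The critical temperature of an even mixture}\label{sec:even}

An even mixture is convex on $[-1,1]$. This lets us compare different system sizes and work exactly at $\bs$.

\begin{lemma}\label{lem:critical}
If $\xi$ is even and discontinuous, there is $A>0$ such that $\PP_G[S\ge n^{-A}]\ge n^{-A}$ at $\beta=\bs$.
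\end{lemma}

\begin{proof}
In the spiked model of strength $\beta=\sqrt t$, consider
\[
 X_t=\log L_{Y,\beta}\bigl(\{|R(\sigma,x)|>q\}\bigr)
 =\log\sum_{|R(\sigma,x)|>q}2^{-n}e^{\sqrt tH_W(\sigma)+tn\xi(R(\sigma,x))-tn/2}.
\]
By symmetry we may take $x$ to be the all-ones vector. We first show that $|X_{t_c}|=O(\sqrt{n\log n})$ with probability $1-o(1)$. For this we divide a system of size $mn$ into $m$ blocks of size $n$. If $R_1,\dots,R_m$ are the overlaps within the blocks and $R$ is their average, then
\begin{equation}\label{eq:convex}
 m\,\xi(R)\le\textstyle\sum_j\xi(R_j).
\end{equation}

\emph{Lower bound.} For $s\in[0,1]$, observe the whole spike at squared strength $st$, and each block of it at squared strength $(1-s)t$, all with independent noise. As in \eqref{eq:immse}, the relative entropy with respect to pure noise has derivative
\[
 \frac{tn}2\,\EE\Bigl\langle m\,\xi(R)-\sum_j\xi(R_j)\Bigr\rangle\le0
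\]
in $s$, where the overlaps are with the spike. Thus $\KL_{mn}(t)\le m\KL_n(t)$. Let $m\to\infty$ and apply Lemma~\ref{lem:KL}(ii), whose hypothesis holds at every $t_1>t_c$. We obtain
\[
 \KL_n(t)\ge c_0n(t-t_c)\qquad\text{for all $n$ and all }t\in(t_c,\bar\beta^2].
\]
Take $t=t_c+\sqrt{\log n/n}$. Then $\log\Lambda$ has mean at least $c_0\sqrt{n\log n}$ and variance at most $tn$, so $\Lambda\to\infty$ in probability. By \eqref{eq:tight}, $X_t\ge0$ with probability $1-o(1)$. With probability $1-o(1)$ we also have $\max_\sigma|H_W(\sigma)|\le2n$, and then $|X_t-X_{t_c}|=O(n(t-t_c))$. This proves the lower bound.

\emph{Upper bound.} For an attainable overlap $r$, let $\Psi_n(r)=\EE_{\bs}\log L(\{R(\sigma,x)=r\})$. In the system of size $mn$, keep only the configurations having overlap $r$ with $x$ in every block. On this set the signal term is the constant $t_cmn\xi(r)$. The noise Hamiltonian has the same variance as a sum of $m$ independent block Hamiltonians, and has smaller covariances by \eqref{eq:convex}. Gaussian interpolation~\cite{GT02} shows that its expected log-partition function is at least as large, so $\KL_{mn}(t_c)\ge m\Psi_n(r)$. Letting $m\to\infty$, Lemma~\ref{lem:KL}(i) gives $\Psi_n(r)\le0$. Concentration and a union bound over the $n+1$ values of $r$ prove the upper bound.

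\emph{A window of constant width.} Write $W=W^\perp+z\phi(x)/\sqrt n$, where $z$ is standard Gaussian and independent of $W^\perp$. Then $H_W(\sigma)=H_{W^\perp}(\sigma)+z\sqrt n\,\xi(R(\sigma,x))$, so
\[
 \bs\,\xi(q)\sqrt n\le\partial_zX_{t_c}\le\bs\sqrt n.
\]
With probability at least $1/2$ over $W^\perp$, some $z\in[-2,2]$ gives $|X_{t_c}|=O(\sqrt{n\log n})$. For such $W^\perp$, the function $z\mapsto X_{t_c}$ has a zero $z_0=O(\sqrt{\log n})$, and it lies in $[0,1]$ on $[z_0,z_0+1/(\bs\sqrt n)]$. This interval has Gaussian measure $n^{-O(1)}$. Hence $\PP_{\bs}[0\le X_{t_c}\le1]\ge n^{-A_0}$ for a constant $A_0>0$. By \eqref{eq:tight} and Markov's inequality,
\[
 \PP_{\bs}\bigl[X_{t_c}\ge0,\ \Lambda\le2n^{A_0+1}\bigr]\ge n^{-A_0}/2.
\]

Now take an unspiked $G$. Let $N$ be the $L$-mass of the set of $x$ for which $L(\{\sigma:|R(\sigma,x)|>q\})\ge1$. Then $N\le\min\{S,\Lambda\}$. By \eqref{eq:planting}, the last display says that $\EE_G[N\ind\{\Lambda\le2n^{A_0+1}\}]\ge n^{-A_0}/2$. It follows that $\PP_G[S\ge n^{-A_0}/4]\ge n^{-2A_0-1}/8$.
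\end{proof}

\subsection{From rare disorder to typical disorder}

\begin{lemma}\label{lem:ehrhard}
For all $A,D>0$ there is $B>0$ such that, for large $n$ and every $\beta>0$,
\[
 \PP_G[S\ge n^{-A}]\ge n^{-A}\quad\Longrightarrow\quad\PP_G[S\ge n^{-B}]\ge1-n^{-D}.
\]
\end{lemma}

\begin{proof}
Let $\Phi$ be the standard normal distribution function. Ehrhard's inequality~\cite{Ehr83} states that, for nonempty convex sets $U_0,U_1$ and $\theta\in(0,1)$,
\[
 \Phi^{-1}\bigl(\PP[G\in(1-\theta)U_0+\theta U_1]\bigr)\ge(1-\theta)\Phi^{-1}(\PP[G\in U_0])+\theta\,\Phi^{-1}(\PP[G\in U_1]).
\]
Since $S$ is a sum of exponentials of affine functions of $G$, the function $\log S$ is convex. Therefore $v(y)=\Phi^{-1}(\PP_G[S\le n^y])$ is concave.

Put $\ell=\sqrt{2A\log n}$. By hypothesis, $\PP_G[S\le n^{-2A}]\le1-n^{-A}\le\Phi(\ell)$, so $v(-2A)\le\ell$. Since $S\le\Lambda^2$ and $\EE\Lambda=1$, we have $\PP_G[S>n^{10A}]\le n^{-5A}\le1-\Phi(2\ell)$ for large $n$, so $v(10A)\ge2\ell$. For $j>1$, concavity gives
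\[
 v(-2A-12Aj)\le(j+1)\,v(-2A)-j\,v(10A)\le-(j-1)\ell.
\]
Thus $\PP_G[S\le n^{-2A-12Aj}]\le n^{-A(j-1)^2}$. Take $j$ large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:clusters}]
By Lemma~\ref{lem:window} or Lemma~\ref{lem:critical}, the hypothesis of Lemma~\ref{lem:ehrhard} holds with probability at least $n^{-2}$ over $\beta$. Fix such a $\beta$ and the resulting $B$. With $\mu=\mu_{G,\beta}$, set
\[
 w(x)=\mu(|R(\sigma,x)|>q),\qquad v(x)=\EE_\mu\bigl[R(\sigma,x)^{2k}\ind\{|R(\sigma,x)|\le q\}\bigr].
\]
By Lemma~\ref{lem:ehrhard}, Lemma~\ref{lem:small} with $j=k$, and Markov's inequality, the following three bounds hold together with probability at least $1-3n^{-D}$:
\[
 \Lambda\sum_xL(x)w(x)=S\ge n^{-B},\qquad \Lambda\le n^D,\qquad \Lambda\sum_xL(x)v(x)\le n^{-k+D+1}.
\]
Let $\theta=n^{-B-2D}/2$. The points with $w(x)<\theta$ contribute at most $\Lambda^2\theta\le n^{-B}/2$ to $S$, so $\Lambda\,L(\{w\ge\theta\})\ge n^{-B}/2$. For $k\ge2(B+D+2)$, we also have
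\[
 \Lambda\,L(\{v>n^{-k/2}\})\le n^{-k/2+D+1}\le n^{-B}/4.
\]
Hence the set $\{w\ge\theta,\ v\le n^{-k/2}\}$ has $L$-mass at least $n^{-B-D}/4$. For $x$ in this set, the left side of \eqref{eq:visible} is at most $2n^{-1/4}$. If $k\ge4(B+2D)$, the right side is at least $q^pn^{-1/8}/8$. So every such $x$ is visible, and we may take $C_1=B+D+1$.
\end{proof}

\section{Gibbs moments from approximate counting}\label{sec:moments}

Finite differences are unreliable when most function values may be wrong. The next lemma computes a gradient at almost every point where the value is right. Its proof uses the fact that a line with the wrong slope is unlikely to pass near the correct value at an independent point.

\begin{lemma}\label{lem:diff}
Let $f:\RR^d\to\RR^m$ have second partial derivatives bounded by $B\ge1$, and let $\eta\in(0,1/2)$. There are $\varepsilon=(\eta/(dmB))^{O(1)}$ and a randomized oracle algorithm, running in time $\poly(d,m,1/\eta)$ and depending only on $d,m,B,\eta$, such that for every measurable oracle $\widehat f:\RR^d\to\RR^m$ its output $g(G)$ satisfies
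\[
 \PP\bigl[\|\widehat f(G)-f(G)\|_\infty\le\varepsilon\ \text{ and }\ \|g(G)-\nabla f(G)\|_\infty>\eta\bigr]\le\eta.
\]
\end{lemma}

\begin{proof}
By a union bound, it suffices to treat one component of $f$ and one coordinate $G_j$, with $\delta=\eta/(dm)$ in place of $\eta$. Set
\[
 N=\lceil8/\delta\rceil,\qquad\theta=\frac{\delta}{4N^2},\qquad r=\frac{\theta\delta^2}{40N^2B},\qquad\varepsilon=\frac{Br^2}2.
\]
Fix the other coordinates of $G$, so that $f$ and $\widehat f$ become functions of one variable. Partition $\RR$ into intervals of length $r$, and let $U$ be the one containing $s_0=G_j$. The algorithm samples $s_1,\dots,s_N$ uniformly from $U$. For each pair $1\le i<i'\le N$ it forms the line through $(s_i,\widehat f(s_i))$ and $(s_{i'},\widehat f(s_{i'}))$. It selects a line whose value at $s_0$ is closest to $\widehat f(s_0)$, and returns its slope.

Replacing $G_j$ by a uniform point of $U$ changes its law by at most $r\le\delta/4$ in total variation, because the Gaussian density has total variation less than $1$. We make this replacement and condition on $U$. Then $s_0,\dots,s_N$ are independent and uniform on $U$.

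Let $\ell_*$ be the tangent to $f$ at the left endpoint of $U$. Call $s\in U$ \emph{good} if $|\widehat f(s)-f(s)|\le\varepsilon$. A good point satisfies $|\widehat f(s)-\ell_*(s)|\le Br^2$. Each of the following events has probability at most $\delta/4$.
\begin{enumerate}
\item The point $s_0$ is good, but at most one other sampled point is good. By exchangeability, this has probability at most $2/(N+1)$.
\item Two of $s_1,\dots,s_N$ are within distance $\theta r$. This has probability at most $N^2\theta$.
\item Some line $\ell$ formed by the algorithm has $|\ell'-\ell_*'|>\delta/2$ and $|\ell(s_0)-\ell_*(s_0)|\le5Br^2/\theta$. The lines are independent of $s_0$, and each confines $s_0$ to an interval of length at most $20Br^2/(\theta\delta)$. The probability is at most $10N^2Br/(\theta\delta)$.
\end{enumerate}
Suppose that $s_0$ is good and none of these events occurs. Some line passes through two good points at distance at least $\theta r$, so it is within $3Br^2/\theta$ of $\ell_*$ throughout $U$. The selected line is therefore within $4Br^2/\theta$ of $\widehat f$ at $s_0$, and within $5Br^2/\theta$ of $\ell_*$ there. Its slope is thus within $\delta/2$ of $\ell_*'$. Finally, $|\ell_*'-f'(s_0)|\le Br\le\delta/2$.
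\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moments}]
Let $f_0(G)=\log Z_G(\beta)$ and $f_{j+1}=(f_j,\nabla f_j)$. A partial derivative of $f_0$ of order $j\ge1$ is $\beta^j$ times a joint Gibbs cumulant of $j$ coordinates of $\phi(\sigma)$. These coordinates are bounded by $1$, so derivatives of any fixed positive order are bounded by a constant.

Draw the coins of the counting algorithm once and reuse them in all calls. Then $\log\widehat Z$, defined arbitrarily where $\widehat Z\le0$, is an oracle for $f_0$. Lemma~\ref{lem:diff} turns an oracle for $f_j$ into an algorithm for $f_{j+1}$. Once its coins are fixed, this algorithm serves as the next oracle.

Choose the accuracies backward from stage $s$. Since $s$ is constant, any inverse-polynomial accuracy for $f_s$ follows from a suitable inverse-polynomial accuracy for $f_0$. The total time is polynomial, and the total loss in success probability can be made at most $n^{-D}$. Dividing the derivatives in the order-$p$ coordinates by powers of $\beta\gamma_pn^{-(p-1)/2}$ gives the joint cumulants of the monomials $\sigma_I$. The moments are fixed polynomials in these bounded cumulants.
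\end{proof}

\section{Recovering the spike}\label{sec:recover}

For an instance $Y$ of strength $\lambda'$, let $Y^{(p)}$ be its order-$p$ component. For $u\in[-1,1]^n$ define
\begin{equation}\label{eq:h}
 h(u)=\frac{Y^{(p)}\cdot u^{\otimes p}}{\lambda'\gamma_pn^{(p+1)/2}}=R(u,x)^p+z(u).
\end{equation}
Here $z(u)$ is a centered Gaussian of variance at most $1/(\lambda'^2\gamma_p^2n)$. If $Y$ is pure noise, the same formula gives $h(u)=z(u)$.

\subsection{Rounding}

\begin{proof}[Proof of Proposition~\ref{prop:round}]
Norms are in $L^{2k}(\mu)$, and $R=R(\sigma,x)$. Since $\EE\|z\|^{2k}=O(n^{-k})$, we have $\|z\|\le n^{-1/4}$ with probability $1-o(1)$. Let $\tau$ be the right side of \eqref{eq:visible}. On this event, Minkowski's inequality gives
\[
 \|h\,\ind\{|R|\le q\}\|\le\tau,\qquad\|h\,\ind\{|R|>q\}\|\ge4\tau-n^{-1/4}\ge3\tau.
\]
Define the probability measure $\nu(\sigma)\propto h(\sigma)^{2k}\mu(\sigma)$. Then $\nu(|R|\le q)\le9^{-k}\le1-q$. The vectors $u^{(i)}=\EE_\nu[\sigma_i\sigma]\in[-1,1]^n$ satisfy
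\[
 \frac1n\sum_{i=1}^nx_iR(u^{(i)},x)=\EE_\nu R^2\ge q^3.
\]
Hence $|R(u^{(i)},x)|\ge q^3$ for some $i$.

The algorithm chooses $i$ uniformly, estimates
$u^{(i)}_j=\EE_\mu[\sigma_i\sigma_jh^{2k}]/\EE_\mu[h^{2k}]$ for every $j$,
and clips the estimates to $[-1,1]$. The product $\sigma_i\sigma_j$ equals $\sigma_I\sigma_{I'}$ for two tuples sharing their other $p-1$ indices. So the numerator and denominator are linear combinations of moments of level $2k+2$. With probability $1-o(1)$, the coefficients are bounded by a fixed polynomial in $n$. The denominator is at least $(3\tau)^{2k}\ge n^{-k/2}$. For large enough $D'$, all entries are therefore computed to within $o(1)$, which is less than $q^3-q^4$.
\end{proof}

\subsection{Amplification}

Let $T_\rho f(W)=\EE_{W'}f(\rho W+\sqrt{1-\rho^2}\,W')$ be the Gaussian noise operator. Borell's reverse hypercontractive inequality~\cite{Bor82} states that $\|T_\rho f\|_s\ge\|f\|_{s'}$ whenever $f\ge0$, $s<s'<1$, and $\rho^2\le(1-s')/(1-s)$.

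\begin{proof}[Proof of Proposition~\ref{prop:amplify}]
Before each run of the given algorithm, draw uniform signs $y_1,\dots,y_n$. Multiply each input entry indexed by $(i_1,\dots,i_j)$ by $y_{i_1}\cdots y_{i_j}$, and multiply the output coordinatewise by $y$. The success probability is then at least $\alpha$ for every fixed spike $x$.

Set
\[
 \lambda_1=\frac{\lambda_0+\lambda}2,\qquad\lambda_2^2=\lambda^2-\lambda_1^2,\qquad\rho=\frac{\lambda_0}{\lambda_1},\qquad K=\frac1{1-\rho},\qquad b=\frac{\lambda_2^2}{20K}.
\]
Split the input into $Y_1,Y_2$ of strengths $\lambda_1,\lambda_2$. Run the algorithm $N=\lceil n^2\alpha^{-K}\rceil$ times on $\rho Y_1+\sqrt{1-\rho^2}\,W'$, with fresh $W'$ and fresh coins each time.

Fix $x$, and let $f(W)\in[0,1]$ be the success probability on input $\lambda_0\phi(x)+W$. Given the noise $W_1$ of $Y_1$, the runs succeed independently with probability $T_\rho f(W_1)$. With $s=1-1/\rho<0$ and $s'=1-\rho$, Borell's inequality gives
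\[
 \|T_\rho f\|_s\ge\|f\|_{s'}\ge(\EE f)^{K}\ge\alpha^K.
\]
By Markov's inequality, $\PP[T_\rho f(W_1)<\alpha^K/n]\le n^s=o(1)$. So with probability $1-o(1)$, some run outputs a vector with $|R(u,x)|\ge r$.

Define $h$ by \eqref{eq:h} using $Y_2$, whose noise is independent of the $N$ candidates. All candidates satisfy $|z(u)|\le r^p/3$, except with probability
\[
 2N\exp(-\lambda_2^2\gamma_p^2r^{2p}n/18)=o(1).
\]
Output a candidate maximizing $|h(u)|$, and report a spike if the maximum exceeds $r^p/2$. For pure noise the maximum is at most $r^p/3$. For a spiked input it is at least $2r^p/3$, and the output has $|R(u,x)|^p\ge r^p/3$.
\end{proof}

\appendix

\section{Extension to individual temperatures and to sampling}\label{app:exp}

Throughout this appendix, $\xi(q)=q^p$ with $p\ge3$. We apply Proposition~\ref{prop:amplify} with $\lambda_0=3/2$ and $\lambda=2$, so $b$ and $K$ are absolute constants.

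\subsection{The cost of planting a Gibbs sample}

Auffinger and Chen~\cite[Theorem~1 and Proposition~2]{AC16} proved that $t\mapsto F(\sqrt t)$ is concave and that $F$ is continuously differentiable. For $\beta>\bs$ put
\[
 E=F'(\beta),\qquad m=1-E/\beta,\qquad\kappa=\beta E-F(\beta)-E^2/2.
\]
By convexity of $F$ and the bound $\EE\max_\sigma H_G(\sigma)\le n\sqrt{2\log2}$, we have $\bs\le E\le\sqrt{2\log2}<3/2$. Integration by parts gives $\EE\langle R^p\rangle\to m$, where $\langle\cdot\rangle$ now averages over two independent Gibbs samples with overlap $R$.

The function $\Delta(t)=t/2-F(\sqrt t)$ is convex, vanishes at $\bs^2$, and has $\Delta'(\beta^2)=m/2$. Hence $0<\Delta(\beta^2)\le(\beta^2-\bs^2)m/2$, and in particular $0<m\le1$. Note that $\kappa=\Delta(\beta^2)-(\beta-E)^2/2$. Also $\beta E-F(\beta)\le\log2$, because $\log Z_G(\beta)\ge\beta\max_\sigma H_G(\sigma)-n\log2$. Therefore
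\begin{equation}\label{eq:kappa}
 \kappa\le(\beta^2-\bs^2)\,m/2\qquad\text{and}\qquad\kappa\le\log2-\bs^2/2.
\end{equation}
The next lemma shows that a Gibbs sample can be treated as a spike of strength $E$ at a cost of about $e^{-\kappa n}$.

\begin{lemma}\label{lem:lowtemp}
Let $\beta>\bs$ and $q\in(0,1)$. Suppose that $\kappa<q^2m/80$ and
\begin{equation}\label{eq:gap}
 \frac{r^2}2-(2\log2)\frac{r^p}{1+r^p}\ge\frac{r^2}{10}\qquad(0\le r\le q).
\end{equation}
Then for all sufficiently large fixed $k$, all $\delta'>0$, and all functions $A(G)\in[0,1]$ with $\EE A\to1$, we have for large $n$
\[
 \EE_G\bigl[A(G)\,L_{G,E}(V_{q,k}(\mu_{G,\beta}))\bigr]\ge e^{-(\kappa+\delta')n}.
\]
\end{lemma}

\begin{proof}
Write $\mu=\mu_{G,\beta}$ and fix a small $\delta>0$. Call $\sigma$ \emph{regular} if $|H_G(\sigma)/n-E|\le\delta$ and $|n^{-1}\log Z_G(\beta)-F(\beta)|\le\delta$. For $s>0$,
\[
 \mu\bigl(H_G\ge n(E+\delta)\bigr)\le e^{-sn(E+\delta)}Z_G(\beta+s)/Z_G(\beta).
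\]
For small $s$ this tends to zero in probability, by \eqref{eq:lln} and the differentiability of $F$. The lower tail is treated in the same way. So a Gibbs sample is regular with probability $1-o(1)$. Every regular $\sigma$ satisfies
\begin{equation}\label{eq:regular}
 \mu(\sigma)\le2^{-n}e^{(\kappa+E^2/2+(\beta+1)\delta)n},\qquad
 \mu(\sigma)\le e^{(\kappa+(\beta+1)\delta)n}L_{G,E}(\sigma).
\end{equation}

At most $4^ne^{-nr^2/2}$ pairs have overlap $r$. For each such pair, $H_G(\sigma)+H_G(\tau)$ has variance at most $2n(1+|r|^p)$. Both members are therefore regular with probability at most $\exp\{-n(E-\delta)^2/(1+|r|^p)\}$. By the first bound in \eqref{eq:regular}, the expected $\mu^{\otimes2}$-mass of regular pairs with overlap $r$ is at most
\[
 \exp\Bigl\{n\Bigl(2\kappa-\frac{r^2}2+\frac{E^2|r|^p}{1+|r|^p}+O(\delta)\Bigr)\Bigr\}.
\]
Let $r_1=q\sqrt m/2\le q/2$, so that $r_1^2/10>2\kappa$. By \eqref{eq:gap}, the bound is exponentially small for $r_1\le|r|\le q$ when $\delta$ is small. Hence $\EE\langle\ind\{r_1\le|R|\le q\}\rangle\to0$. Since $r_1^p\le m/8$ and $\EE\langle R^p\rangle\to m$, it follows that $\liminf\EE\langle\ind\{|R|>q\}\rangle\ge7m/8$.

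Now draw $G$ and then $x\sim\mu$. With probability at least $5m/8-o(1)$, the point $x$ is regular and
\[
 \mu(|R(\sigma,x)|>q)\ge m/4,\qquad\mu(q/2<|R(\sigma,x)|\le q)=o(1).
\]
Take $k$ with $(m/4)^{1/(2k)}\ge3/4$. The left side of \eqref{eq:visible} is then at most $q^p/8+o(1)$, and the right side is at least $3q^p/16$. So $x$ is visible. Consequently, $\EE_G[A(G)\,\mu(\text{regular and visible})]\ge m/2$. The second bound in \eqref{eq:regular} finishes the proof, provided $(\beta+1)\delta<\delta'$.
\end{proof}

\subsection{Counting in the glass phase}

\begin{proof}[Proof of Theorem~\ref{thm:exp}(a)]
Suppose first that Lemma~\ref{lem:lowtemp} applies to $\beta$ and $q$. Split an instance of strength $3/2$ into $Y$ of strength $E$ and a second instance $Y'$. Estimate the moments of $\mu_{Y,\beta}$ by Proposition~\ref{prop:moments}, and round them using $Y'$ and Proposition~\ref{prop:round}. Apply \eqref{eq:planting} at strength $E$, and Lemma~\ref{lem:lowtemp} with $A(G)$ the probability that the moments are accurate. The output has $|R(u,x)|\ge q^4$ with probability at least $e^{-(\kappa+\delta')n}/(2n)$, for any fixed $\delta'>0$. Proposition~\ref{prop:amplify} gives the theorem as soon as
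\begin{equation}\label{eq:need}
 \kappa<\min\{bq^{8p},\,c/K\}.
\end{equation}

For any $p\ge3$, condition \eqref{eq:gap} holds with $q=1/4$, since $1/2-(2\log2)/4>1/10$. By the first bound in \eqref{eq:kappa}, both $\kappa<q^2m/80$ and \eqref{eq:need} hold when $\beta$ is close enough to $\bs$.

For large $p$, take $q=1-1/p$. When $p\ge4$, the function $r^{p-2}/(1+r^p)$ increases on $[0,1]$, and its value at $q$ tends to $1/(1+e)$. Since $1/2-(2\log2)/(1+e)>1/10$, condition \eqref{eq:gap} holds for large $p$.

It is known that $\bs\to\sqrt{2\log2}$ as $p\to\infty$~\cite{Tal00}. By the second bound in \eqref{eq:kappa}, $\kappa\le o_p(1)$ uniformly over $\beta>\bs$. Since $q^{8p}\to e^{-8}$, this gives \eqref{eq:need}. If $\beta^2-\bs^2<q^2/40$, then $\kappa<q^2m/80$ by \eqref{eq:kappa}. Otherwise
\[
 m\ge1-\Bigl(\frac{2\log2}{\bs^2+q^2/40}\Bigr)^{1/2},
\]
which has a positive limit as $p\to\infty$. So $\kappa<q^2m/80$ in this case as well, for all $p$ beyond a bound that does not depend on $\beta$.
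\end{proof}

\subsection{Sampling in the replica-symmetric phase}

\begin{proof}[Proof of Theorem~\ref{thm:exp}(b)]
Choose $q$ as in \eqref{eq:q} with $\bar\beta=3/2$. Take $\eta<\bs$ so small that $\beta'=\bs+\eta<3/2$, and define
\[
 X(G,x)=\log L_{G,\beta'}\bigl(\{\sigma:|R(\sigma,x)|>q\}\bigr).
\]
This function is $\tfrac32\sqrt n$-Lipschitz in $G$. By \eqref{eq:lln}, \eqref{eq:singular}, and \eqref{eq:tight}, we have $X(Y,x)\ge0$ with $\PP_{\beta'}$-probability $1-o(1)$.

Lowering the strength from $\beta'$ to $\beta$ moves $Y$ by at most $2\eta\sqrt n$. So the median of $X(Y,x)$ under $\PP_\beta$ is at least $-3\eta n$, and concentration gives $\PP_\beta[X(Y,x)<-6\eta n]\le e^{-2\eta^2n}$. Let $\Lambda$ be the total mass of $L_{G,\beta}$. Since $\beta\le\bs$, \eqref{eq:planting} and \eqref{eq:lln} give
\[
 \EE_G\,\mu_{G,\beta}\bigl(\{x:X(G,x)<-6\eta n\}\bigr)
 \le\PP_G[\Lambda<e^{-\eta^2n}]+e^{\eta^2n}e^{-2\eta^2n}=o(1).
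\]
On unspiked disorder, the output $\widehat\sigma$ of the sampler therefore has $X(G,\widehat\sigma)\ge-6\eta n$ with probability at least $1/2-o(1)$.

Split off an instance of strength $\beta'$ from one of strength $3/2$, and run the sampler on it. By \eqref{eq:planting},
\[
 \PP_{\beta'}\bigl[|R(\widehat\sigma,x)|>q\bigr]=\EE\,e^{X(G,\widehat\sigma)}\ge e^{-6\eta n}/3.
\]
The constant $q$ does not depend on $\eta$. Choose $\eta$ so that $6\eta<\min\{bq^{2p},\,c/K\}$, and apply Proposition~\ref{prop:amplify}.
\end{proof}

\end{document}
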